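\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fosp}{\mathfrak{osp}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\II}{\mathrm{I\hspace{-.1em}I}}
\newcommand{\dia}{\mathbin{\Diamond}}

\title[Ghost center of the diagonal reduction algebra of $\Fosp(1|2)$]
{Ghost center of the diagonal reduction algebra of $\Fosp(1|2)$ by a rank count}
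\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig and Williams proved that the ghost center of the diagonal reduction
superalgebra $A$ of $\Fosp(1|2)$ is generated by two central elements and one
anti-central element. We give a short proof of their theorem. Ghost central
elements that are linearly independent over $\C$ remain so over the dynamical
scalars, and the three known elements already produce as many independent
elements in each degree as the PBW theorem allows. No presentation of $A$ is
used. We also reprove the classification of finite-dimensional irreducible
representations of $A$, without a Shapovalov form.
\end{abstract}

\maketitle

\section{Introduction}

Reduction algebras were introduced by Mickelsson \cite{Mic73} and developed in
localized form by Zhelobenko \cite{Zhe94}. They act on the vectors of a
representation that are singular for a chosen subalgebra. When the subalgebra is
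the diagonal in a product of two copies of a Lie (super)algebra, the reduction
algebra controls the decomposition of tensor products. Its defining relations
have rational coefficients and are complicated even in rank one, so it is useful
to have arguments that avoid them.

Hartwig and Williams found a presentation of the diagonal reduction algebra $A$
of $\Fosp(1|2)$ in \cite{HW22}. In \cite{HW23} they used it to determine the
ghost center and the finite-dimensional irreducible representations of $A$. This
paper has two goals:
\begin{enumerate}[\hspace{.25in}\rm {Goal} 1:]
\item Obtain the ghost center directly from the definition of $A$.
\item Do the same for the finite-dimensional irreducible representations.
\end{enumerate}

\subsection{Ghost center}
An even element of an associative superalgebra is \emph{anti-central} if it
commutes with all even elements and anti-commutes with all odd ones. An odd
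element is anti-central if it commutes with everything. These elements span the
\emph{anti-center}. Following Gorelik \cite{Gor00}, the \emph{ghost center} is
the sum of the (super)center and the anti-center. A central element of parity $i$
is given degree $(i,\bar0)\in\Z_2\times\Z_2$, and an anti-central one degree
$(i,\bar1)$.

The basic anti-central element is the Scasimir $Q$ of $\Fosp(1|2)$
\cite{Pin90,Les95,ABF97}, whose square is a multiple of the Casimir $C$. Both are
written out in Section \ref{ssec:casimir}. Hartwig and Williams, following
Khoroshkin and Ogievetsky \cite{KO11} in the case of $\mathfrak{gl}(n)$, consider
the images in $A$ of
\begin{equation}\label{eq:three}
8(C\otimes1-1\otimes C),\qquad 8(C\otimes1+1\otimes C),\qquad 4\,Q\otimes Q,
\end{equation}
denoted $C^{(1)}$, $C^{(2)}$ and $Q^{(2)}$ respectively.

\subsection{Main results}
Let $S\subset\C[x,y]$ be the subalgebra generated by $2xy$, $x^2+y^2$ and
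$x^2-y^2$. It is spanned by the monomials of even total degree. For $b\in\Z_2$ put
\[
S_{(\bar0,b)}=\{f\in S\mid f(x,y)=(-1)^bf(y,x)\},\qquad S_{(\bar1,b)}=0 .
\]
Section \ref{sec:ghost} proves the following, which is \cite[Theorem 1.1]{HW23}.

\begin{Theorem}[Ghost center of $A$]\label{thm:ghost}
There is an isomorphism $\phi$ of $\Z_2\times\Z_2$-graded algebras from the ghost
center of $A$ onto $S$ such that
\[
\phi\big(C^{(1)}\big)=2xy,\qquad \phi\big(C^{(2)}\big)=x^2+y^2,\qquad
\phi\big(Q^{(2)}\big)=x^2-y^2 .
\]
\end{Theorem}

The proof in \cite{HW23} is the only earlier one we know. It starts from the
presentation of $A$ and solves a nonlinear difference recursion in order to
locate singular vectors in Verma modules over $A$. These vectors show that the
Harish-Chandra image of the ghost center satisfies a functional equation, which
is then solved by invariant theory. A separate argument, based on the same
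recursion, shows that the Harish-Chandra map is injective on the ghost center.

We replace all of these steps by a count. In each filtration degree, the
weight-zero part of $A$ is a free module over the ring $R$ of dynamical scalars,
and its rank can be read off from the PBW theorem for
$\Fosp(1|2)\times\Fosp(1|2)$. This rank bounds the \emph{complex} dimension of
the ghost center in that degree (Lemma \ref{lem:tech}), and the elements
\eqref{eq:three} attain the bound. Lemma \ref{lem:tech} is a version of the
classical principle that the constants of a difference ring are linearly disjoint
from its coefficient field; see \cite{PS97} for the commutative theory. The count
also shows that the ghost center is the centralizer of just two elements of $A$.

Section \ref{sec:reps}, which is not needed for Theorem \ref{thm:ghost}, proves
\cite[Theorem 1.2]{HW23}. The irreducible highest weight representations
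$L(\la,\mu)$, for $(\la,\mu)\in\C\times(\C\setminus\Z)$, are defined there.

\begin{Theorem}[Finite-dimensional irreducible representations]\label{thm:reps}
\leavevmode
\begin{enumerate}[\rm (i)]
\item $L(\la,\mu)$ has finite dimension $n$ if and only if $n$ is an odd positive
integer and $\la^2=(\mu+n)^2$.
\item Every finite-dimensional irreducible representation of $A$ is isomorphic to
$L(\la,\mu)$ for exactly one pair $(\la,\mu)$.
\item On $L(\la,\mu)$, the elements $C^{(1)}$, $C^{(2)}$, $Q^{(2)}$ act by
$2\la\mu$, $\mu^2+\la^2$, $(\mu^2-\la^2)(-1)^{|\cdot|}$ respectively, where
$(-1)^{|\cdot|}$ is the parity operator.
\end{enumerate}
\end{Theorem}

The explicit tensor product decomposition in \cite[Theorem 1.3]{HW23} is an
application of this classification, and we do not revisit it.

\section{Preliminaries}\label{sec:prelim}

\subsection{The diagonal reduction algebra of
\texorpdfstring{$\Fosp(1|2)$}{osp(1|2)}}
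We keep the conventions of \cite{HW22,HW23}. The complex Lie superalgebra
$\Fosp(1|2)$ has a basis of even vectors $h,x_{\pm2\al}$ and odd vectors
$x_{\pm\al}$, with
\begin{gather*}
[h,x_{k\al}]=-kx_{k\al},\qquad [x_{-\al},x_\al]=[x_{-2\al},x_{2\al}]=h,\\
[x_{\pm\al},x_{\pm\al}]=\mp2x_{\pm2\al},\qquad
[x_{\pm\al},x_{\mp2\al}]=x_{\mp\al},\qquad [x_{\pm\al},x_{\pm2\al}]=0 .
\end{gather*}
Let $\FG=\Fosp(1|2)\times\Fosp(1|2)$. In
$U(\FG)=U(\Fosp(1|2))\otimes U(\Fosp(1|2))$ put
\begin{align*}
X_\be&=x_\be\otimes1+1\otimes x_\be, & H&=h\otimes1+1\otimes h,\\
\tilde x_\be&=x_\be\otimes1-1\otimes x_\be, & \tilde h&=h\otimes1-1\otimes h.
\end{align*}
The first row spans the diagonal subalgebra $\Fg$, and the second row spans a
complement $\Fp$. We have
\begin{equation}\label{eq:sym}
[\Fg,\Fg]\subset\Fg,\qquad[\Fg,\Fp]\subset\Fp,\qquad[\Fp,\Fp]\subset\Fg .
\end{equation}
Let $R=\C[H][(H-k)^{-1}\mid k\in\Z]$, and let $U=R\otimes_{\C[H]}U(\FG)$ be the
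corresponding localization of $U(\FG)$. Set
\[
\FN_\pm=\C X_{\pm\al}\oplus\C X_{\pm2\al},\qquad I=U\FN_+,\qquad
\II=U\FN_++\FN_-U,\qquad N=\{n\in U\mid In\subset I\}.
\]
The normalizer $N$ contains $R$ and $\tilde x_{2\al}$.

The definition of $A$ rests on the extremal projector
\cite[Sections 2.4--2.6 and 3.2]{HW22}. It shows that every $U$-module $V$ on
which $X_\al$ is locally nilpotent decomposes as
\begin{equation}\label{eq:projector}
V=V^+\oplus\FN_-V,\qquad V^+=\{w\in V\mid\FN_+w=0\}.
\end{equation}
For $V=U/I$ this says that the natural map $N/I\to U/\II$ is bijective. The
\emph{diagonal reduction algebra} $A$ is the space $U/\II$ with the product $\dia$
transported from $N/I$. We write $\bar u=u+\II$, and abbreviate the classes of
$\tilde x_\be$ and $\tilde h$ to $\bar x_\be$ and $\bar h$. Since $U=N+\II$ and
$\II N\subset\II$,
\begin{equation}\label{eq:product}
\bar u\dia\bar n=\overline{un}\qquad(u\in U,\ n\in N).
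\end{equation}
We regard $R$ as a subalgebra of $A$. Since $R\,\II\subset\II$, we have
$f\dia\bar u=\overline{fu}$ for $f\in R$ and $u\in U$. We never need a formula
for any other product.

\subsection{PBW basis and filtration}
Apply the PBW theorem \cite[Chapter 6]{Mus12} to $\FG$, in the order $\FN_-$,
$H$, $\Fp$, $\FN_+$. It shows that $A$ is a free left $R$-module on the classes of
the monomials
\begin{equation}\label{eq:pbw}
\tilde x_{-2\al}^{\,p}\,\tilde x_{-\al}^{\,q}\,\tilde h^{r}\,
\tilde x_{\al}^{\,s}\,\tilde x_{2\al}^{\,t}
\qquad(p,r,t\in\Z_{\ge0},\ q,s\in\{0,1\}),
\end{equation}
the products being taken in $U(\FG)$.

Let $F_d\subset U(\FG)$ be the span of all products of elements of $\Fg\cup\Fp$
having at most $d$ factors from $\Fp$. Then $F_dF_{d'}\subset F_{d+d'}$. By
\eqref{eq:sym}, putting a product in PBW order never increases the number of
factors from $\Fp$. So the image of $F_d$ in $A$ lies in the $R$-span of the
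monomials \eqref{eq:pbw} with $p+q+r+s+t\le d$.

The monomial \eqref{eq:pbw} is an eigenvector of $\operatorname{ad}H$ with
eigenvalue $2p+q-s-2t$. Hence the centralizer $A^H$ of $H$ in $A$ is spanned over
$R$ by the monomials with $s=q$ and $t=p$. Let $A^H_d$ be the $R$-span of those
for which $(p,q,r)$ lies in
\[
T_d=\{(p,q,r)\in\Z_{\ge0}\times\{0,1\}\times\Z_{\ge0}\mid 2p+2q+r\le d\}.
\]
Thus $A^H$ is the increasing union of the $A^H_d$, and
\begin{equation}\label{eq:rank}
A^H_d\text{ is free of rank }|T_d|,\qquad
A^H\cap\{\bar u\mid u\in F_d\}\subset A^H_d .
\end{equation}

\subsection{A technical lemma}
Let $K$ be the set of elements of $A$ that commute with both $H$ and
$\bar x_{2\al}$. These two elements are even, so $K$ contains the ghost center.

\begin{Lemma}\label{lem:tech}
Elements of $K$ that are linearly independent over $\C$ are linearly independent
over $R$. In particular, $\dim_\C(K\cap A^H_d)\le|T_d|$.
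\end{Lemma}

\begin{proof}
By \eqref{eq:product}, right multiplication by $\bar x_{2\al}$ is $R$-linear and
replaces $t$ by $t+1$ in \eqref{eq:pbw}. It is therefore injective on $A$.

Suppose that $z_1,\dots,z_k\in K$ are independent over $\C$ but not over $R$.
After clearing denominators we have a nontrivial relation $\sum_ig_i(H)z_i=0$
with polynomials $g_i$. Choose one with $m=\max_i\deg g_i$ minimal, and note that
$m\ge1$. Since $\tilde x_{2\al}H=(H+2)\tilde x_{2\al}$,
\[
0=\bar x_{2\al}\dia\sum_ig_i(H)z_i=\Big(\sum_ig_i(H+2)z_i\Big)\dia\bar x_{2\al}.
\]
Cancel $\bar x_{2\al}$ and subtract the original relation to get
$\sum_i\big(g_i(H+2)-g_i(H)\big)z_i=0$. This is a nontrivial relation of degree
$m-1$, a contradiction. The bound now follows from \eqref{eq:rank}, because $R$ is
a commutative domain.
\end{proof}

\section{The ghost center of the diagonal reduction algebra of
\texorpdfstring{$\Fosp(1|2)$}{osp(1|2)}}\label{sec:ghost}

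\subsection{Casimir and Scasimir}\label{ssec:casimir}
In $U(\Fosp(1|2))$ let
\begin{align*}
Q&=x_\al x_{-\al}-x_{-\al}x_\al-\tfrac12=h-\tfrac12-2x_{-\al}x_\al,\\
C&=x_{-2\al}x_{2\al}-\tfrac12x_{-\al}x_\al+\tfrac14\big(h-\tfrac12\big)^2 .
\end{align*}
We recall why $Q$ is anti-central with $Q^2=4C$ \cite{Pin90,Les95}. From
$x_{\pm\al}^2=\mp x_{\pm2\al}$ we get
\[
x_{\pm\al}Q+Qx_{\pm\al}=[x_{\mp\al},x_{\pm2\al}]-x_{\pm\al}=0 .
\]
The $x_{\pm\al}$ generate the enveloping algebra, so $Q$ is anti-central.
Consequently
\[
Q^2=\big(h-\tfrac12\big)Q+2x_{-\al}Qx_\al
=\big(h-\tfrac12\big)^2-2x_{-\al}x_\al-4x_{-\al}^2x_\al^2=4C .
\]

Put $Q_1=Q\otimes1$, $Q_2=1\otimes Q$ and $Q_\pm=Q_1\pm Q_2$. These are commuting
even elements. The product $Q_1^iQ_2^j$ is central in $U$ when $i,j$ are both
even, and anti-central when they are both odd. In either case it lies in $N$.

For $f\in S$, the element $f(Q_+,Q_-)$ is a linear combination of such products.
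We therefore have an algebra homomorphism
\[
\psi\colon S\to A,\qquad \psi(f)=f(Q_+,Q_-)+\II .
\]
Interchanging $x$ and $y$ amounts to changing the sign of $Q_2$. So $\psi$ maps
$S_{(\bar0,\bar0)}$ into the even part of the center and $S_{(\bar0,\bar1)}$ into
the even part of the anti-center. In particular $\psi(S)\subset K$. Comparison
with \eqref{eq:three} gives
\begin{equation}\label{eq:values}
\psi(2xy)=C^{(1)},\qquad\psi(x^2+y^2)=C^{(2)},\qquad\psi(x^2-y^2)=Q^{(2)} .
\end{equation}

\begin{Lemma}\label{lem:degree}
We have $Q_+Q_-\in F_1$ and $Q_+^2,\,Q_-^2\in F_2$.
\end{Lemma}

\begin{proof}
Let $u\in U(\Fosp(1|2))$ have degree at most $2$ in the usual filtration. Then
$u\otimes1$ and $1\otimes u$ lie in $F_2$. Their difference lies in $F_1$, because
$1\otimes a\equiv-a\otimes1\pmod{\Fg}$ for $a\in\Fosp(1|2)$ and the two signs
cancel in a quadratic term.

This applies both to $u=Q$ and to $u=Q^2=4C$. Hence $Q_-$ and
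$Q_+Q_-=Q_1^2-Q_2^2$ lie in $F_1$. It follows that $Q_-^2$ and
$Q_+^2=2Q_1^2+2Q_2^2-Q_-^2$ lie in $F_2$.
\end{proof}

\subsection{Injectivity}
We use the standard device of evaluating on highest weight vectors.

\begin{Lemma}\label{lem:injective}
If $f\in S$ and $\bar x_{-\al}\dia\psi(f)=0$, then $f=0$. In particular, $\psi$ is
injective.
\end{Lemma}

\begin{proof}
Take $\xi_1,\xi_2\in\C$ with $\xi_1+\xi_2\notin\Z$. Let $V$ be the tensor product
of the Verma modules over $\Fosp(1|2)$ generated by even vectors $v_1,v_2$ with
$x_\al v_i=0$ and $hv_i=\xi_iv_i$. The eigenvalues of $H$ on $V$ lie in
$\xi_1+\xi_2+\Z_{\ge0}$, so $V$ is a $U$-module. The vector $v=v_1\otimes v_2$
satisfies $\II v\subset\FN_-V$ and $Q_iv=(\xi_i-\frac12)v$.

By \eqref{eq:product}, the hypothesis says that $\tilde x_{-\al}f(Q_+,Q_-)\in\II$.
Applying this element to $v$ gives
\[
f(\xi_1+\xi_2-1,\ \xi_1-\xi_2)\,\tilde x_{-\al}v\in\FN_-V .
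\]
The $H$-eigenspace of $\FN_-V$ for the eigenvalue $\xi_1+\xi_2+1$ is
$\C X_{-\al}v$. It does not contain $\tilde x_{-\al}v$, since
$x_{-\al}v_1\otimes v_2$ and $v_1\otimes x_{-\al}v_2$ are independent. So $f$
vanishes on $(\C\setminus\Z)\times\C$, and $f=0$.
\end{proof}

\subsection{Generators of the ghost center}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
The monomials of $S$ are listed, once each, by
\[
f_{p,0,r}=(xy)^rx^{2p},\qquad f_{p,1,r}=(xy)^ry^{2p+2}\qquad(p,r\ge0).
\]
By Lemma \ref{lem:degree}, $f_{p,q,r}(Q_+,Q_-)\in F_{2p+2q+r}$. So by
\eqref{eq:rank}, the $|T_d|$ elements $\psi(f_{p,q,r})$ with $(p,q,r)\in T_d$ lie
in $K\cap A^H_d$. They are linearly independent over $\C$ by Lemma
\ref{lem:injective}, so they span $K\cap A^H_d$ by Lemma \ref{lem:tech}. This
holds for every $d$, and therefore $K=\psi(S)$.

The ghost center lies between $\psi(S)$ and $K$, so it equals both. In particular
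it is purely even. If $\psi(f)$ is both central and anti-central, then it both
commutes and anti-commutes with $\bar x_{-\al}$, so $f=0$ by Lemma
\ref{lem:injective}. Hence the sum of the center and the anti-center is direct,
and its two summands are exactly $\psi(S_{(\bar0,\bar0)})$ and
$\psi(S_{(\bar0,\bar1)})$. Thus $\phi=\psi^{-1}$ is a graded isomorphism, and
\eqref{eq:values} gives its values.
\end{proof}

\begin{Remark}
In \cite{HW23} the elements $C^{(1)},C^{(2)},Q^{(2)}$ are also expanded in the
generators of $A$, with the same normalization as here. We have not used those
expansions. A reader comparing the two should note that, in the arXiv version, the
coefficient of $\bar x_{-2\al}\dia\bar x_{2\al}$ in $Q^{(2)}$ is printed as
$4\frac{H-2}{H-1}$, whereas we find $4\frac{H-1}{H-2}$.
\end{Remark}

\section{Finite-dimensional irreducible representations of the diagonal reduction
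algebra of \texorpdfstring{$\Fosp(1|2)$}{osp(1|2)}}\label{sec:reps}

\subsection{Irreducible highest weight representations}
A nonzero vector $w$ in an $A$-module is a \emph{highest weight vector of weight
$(\la,\mu)$} if
\[
\bar x_\al.w=\bar x_{2\al}.w=0,\qquad\bar h.w=\la w,\qquad(H-1).w=\mu w .
\]
This forces $\mu\notin\Z$. We do not assume that modules are graded. For
supermodules, take $w$ homogeneous and allow odd isomorphisms in what follows.

If $V$ is as in \eqref{eq:projector}, then $A\cong N/I$ acts on
$V^+=\ker X_\al$. Since $U=N+\II$, we have $\bar u.w\equiv uw\pmod{\FN_-V}$ for
$u\in U$ and $w\in V^+$. In particular,
\begin{equation}\label{eq:action}
\bar u.w=uw\qquad\text{whenever $w$ and $uw$ both lie in }V^+ .
\end{equation}

Let $V(\xi)$ be the irreducible $\Fosp(1|2)$-module generated by an even vector
$v_\xi$ with $x_\al v_\xi=0$ and $hv_\xi=\xi v_\xi$. By induction,
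$x_\al x_{-\al}^kv_\xi=c_kx_{-\al}^{k-1}v_\xi$, where $c_{2j}=j$ and
$c_{2j+1}=\xi+j$. So $V(\xi)$ has dimension $1-2\xi$ if $\xi\in\Z_{\le0}$, and is
a Verma module otherwise.

For $(\la,\mu)\in\C\times(\C\setminus\Z)$ define
\[
L(\la,\mu)=\big(V(\xi_1)\otimes V(\xi_2)\big)^+,\qquad
\xi_1=\tfrac12(\mu+1+\la),\quad\xi_2=\tfrac12(\mu+1-\la).
\]
By \eqref{eq:action}, $v=v_{\xi_1}\otimes v_{\xi_2}$ is a highest weight vector of
weight $(\la,\mu)$. This dictionary between the parameters appears in
\cite[Section 5]{HW23}. The next proposition shows that $L(\la,\mu)$ agrees with
the module of the same name in \cite{HW23}, which is defined as an irreducible
quotient of a Verma module over $A$. The irreducibility of spaces of singular
vectors is a classical theme \cite{Mic73,Hom75}; see also
\cite[Section 2.8]{HW22}.

\begin{Proposition}\label{prp:L}
Up to isomorphism, $L(\la,\mu)$ is the unique irreducible $A$-module that has a
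highest weight vector of weight $(\la,\mu)$.
\end{Proposition}

\begin{proof}
The module $V=V(\xi_1)\otimes V(\xi_2)$ is the irreducible $\FG$-module of highest
weight $(\xi_1,\xi_2)$. So for $0\ne w\in V^+$ we have $V=Uw=Nw+\FN_-V$, and
\eqref{eq:projector} gives $V^+=A.w$. Thus $L(\la,\mu)$ is irreducible.

Now let $W$ be an irreducible $A$-module with a highest weight vector $w$ of
weight $(\la,\mu)$. Form the $U$-module $M=(U/I)\otimes_AW$, on which $X_\al$ is
locally nilpotent. We have $M/\FN_-M=A\otimes_AW=W$. So by \eqref{eq:projector},
the map $w'\mapsto1\otimes w'$ identifies the $A$-module $W$ with $M^+$. In $M$,
\[
X_\al\tilde x_{2\al}w=0,\qquad X_\al\tilde x_\al w=-2\tilde x_{2\al}w,\qquad
X_\al\tilde hw=\tilde x_\al w .
\]
Using these in turn with \eqref{eq:action}, we find $\tilde x_{2\al}w=0$, then
$\tilde x_\al w=0$, then $\tilde hw=\la w$. So $w$ is a highest weight vector for
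$\FG$ of weight $(\xi_1,\xi_2)$. It generates $M$, because $W=A.w$. Hence there is
a $U$-module map $M\to V$ with $w\mapsto v$. It restricts to a nonzero map
$W\to L(\la,\mu)$ of irreducible $A$-modules, which must be an isomorphism.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{thm:reps}]
(i) Let $V=V(\xi_1)\otimes V(\xi_2)$, and let $V_k$ be its $H$-eigenspace for the
eigenvalue $\mu+1+k$. Since $\xi_1+\xi_2\notin\Z$, one of the two factors is a
Verma module. Let $n\le\infty$ be the dimension of the other, so that
$\dim V_k=\min(k+1,n)$ for $k\ge0$.

The operator $X_{-\al}$ is injective on $V$, as one sees from the terms of highest
degree in the Verma factor. Also $\FN_-V=X_{-\al}V$. By \eqref{eq:projector},
\[
\dim(V^+\cap V_k)=\dim V_k-\dim V_{k-1}=
\begin{cases}1,&0\le k<n,\\0,&\text{otherwise.}\end{cases}
\]
Thus $\dim L(\la,\mu)=n$. This equals a given positive integer $n$ exactly when
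$n$ is odd and one of the $\xi_i$ equals $(1-n)/2$. The latter condition is
$\la=\pm(\mu+n)$.

(ii) Let $W$ be finite-dimensional and irreducible, and consider the eigenspace of
$H$ for an eigenvalue of least real part. It is killed by $\bar x_\al$ and
$\bar x_{2\al}$, which lower eigenvalues, and it is preserved by $\bar h$. An
eigenvector of $\bar h$ in it is a highest weight vector, so $W\cong L(\la,\mu)$
for some $(\la,\mu)$ by Proposition \ref{prp:L}. The pair is unique: $\mu+1$ is
the eigenvalue of $H$ on $L(\la,\mu)$ of least real part, its eigenspace is
$\C v$, and $\bar h.v=\la v$.

(iii) We have $Q_+v=\mu v$ and $Q_-v=\la v$. For $f\in S_{(\bar0,b)}$, the element
$f(Q_+,Q_-)$ is central in $U$ if $b=\bar0$ and anti-central if $b=\bar1$. It
therefore acts on $V=Uv$ by $f(\mu,\la)(-1)^{b|\cdot|}$. Now apply
\eqref{eq:values}.
\end{proof}

\begin{thebibliography}{Hom75}

\bibitem[ABF97]{ABF97}
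D.~Arnaudon, M.~Bauer and L.~Frappat, \emph{On Casimir's ghost},
Comm. Math. Phys. \textbf{187} (1997), 429--439.

\bibitem[Gor00]{Gor00}
M.~Gorelik, \emph{On the ghost centre of Lie superalgebras},
Ann. Inst. Fourier \textbf{50} (2000), 1745--1764.

\bibitem[Hom75]{Hom75}
A.~van den Hombergh, \emph{A note on Mickelsson's step algebra},
Indag. Math. \textbf{37} (1975), 42--47.

\bibitem[HW22]{HW22}
J.~T.~Hartwig and D.~A.~Williams II, \emph{Diagonal reduction algebra for
$\Fosp(1|2)$}, Teoret. Mat. Fiz. \textbf{210} (2022), no.~2, 179--198.
Numbering as in arXiv:2106.04380.

\bibitem[HW23]{HW23}
J.~T.~Hartwig and D.~A.~Williams II, \emph{Ghost center and representations of the
diagonal reduction algebra of $\Fosp(1|2)$}, J. Geom. Phys. \textbf{187} (2023),
104788. Numbering as in arXiv:2203.08068.

\bibitem[KO11]{KO11}
S.~Khoroshkin and O.~Ogievetsky, \emph{Structure constants of diagonal reduction
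algebras of $\mathfrak{gl}$ type}, SIGMA \textbf{7} (2011), 064.

\bibitem[Le\'s95]{Les95}
A.~Le\'sniewski, \emph{A remark on the Casimir elements of Lie superalgebras and
quantized Lie superalgebras}, J. Math. Phys. \textbf{36} (1995), 1457--1461.

\bibitem[Mic73]{Mic73}
J.~Mickelsson, \emph{Step algebras of semi-simple subalgebras of Lie algebras},
Rep. Math. Phys. \textbf{4} (1973), 307--318.

\bibitem[Mus12]{Mus12}
I.~M.~Musson, \emph{Lie superalgebras and enveloping algebras},
Graduate Studies in Mathematics 131, Amer. Math. Soc., 2012.

\bibitem[Pin90]{Pin90}
G.~Pinczon, \emph{The enveloping algebra of the Lie superalgebra $\Fosp(1,2)$},
J. Algebra \textbf{132} (1990), 219--242.

\bibitem[PS97]{PS97}
M.~van der Put and M.~F.~Singer, \emph{Galois theory of difference equations},
Lecture Notes in Mathematics 1666, Springer, 1997.

\bibitem[Zhe94]{Zhe94}
D.~P.~Zhelobenko, \emph{Representations of reductive Lie algebras},
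Nauka, Moscow, 1994.

\end{thebibliography}
\end{document}
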